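# Blowup algebras of binomial edge ideals of outerplanar graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a finite simple graph with at least one edge, $K$ any field, and $S=K[x_u,y_u:u\in V(G)]$. The binomial edge ideal $J_G$ is generated by $f_{uv}=x_uy_v-x_vy_u$ for $uv\in E(G)$. We study its Rees algebra $\mathcal R(J_G)$ and its associated graded ring $\operatorname{gr}_{J_G}(S)$.

**Known results.** Jayanthan, Kumar and Sarkar [JKS] proved that both rings are Cohen–Macaulay when $J_G$ is an almost complete intersection, and that $J_G$ is then of linear type (for infinite $K$). The connected graphs concerned are certain trees and unicyclic graphs, with at most three vertices of degree greater than two. They asked which bipartite graphs have $J_G$ of linear type. The following has been shown since.

- $\mathcal R(J_G)$ is Cohen–Macaulay and normal for closed graphs [ERT, Ku], and Cohen–Macaulay for complete multipartite graphs [WLW].
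- $J_G$ is of linear type for $K_4$-free closed graphs [Ku] and for trees, but not for all unicyclic graphs [NK].
- Symbolic and ordinary powers agree for closed graphs, complete multipartite graphs, caterpillars and some related classes; see the references in [NS].
- Amalore Nambi and Selvaraja [NS] proved this equality for forests whose edge binomials form a $d$-sequence, and for graphs that become unions of paths on deleting one edge. These graphs have at most two vertices of degree greater than two. They also found a bicyclic family of linear type, and showed that the equality fails for whiskered odd cycles.

**New results.** Call a cycle of $G$ *branched* if all its vertices have degree at least three in $G$. For the converse statements we use the condition

$(*)$ no cycle of length 3 or 4 shares an edge with another cycle.

It holds for all cactus graphs and all graphs of girth at least five.

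**Theorem A.** *Let $G$ be outerplanar with at most one branched cycle.*

1. *$\operatorname{gr}_{J_G}(S)$ is Cohen–Macaulay, and $\mathcal R(J_G)$ is normal and Cohen–Macaulay.*
2. *If $G$ has no even branched cycle, then $J_G$ is of linear type.*
3. *If $G$ has no odd branched cycle, then $J_G^{(k)}=J_G^k$ for all $k$.*

*If $G$ satisfies $(*)$, the converses of (2) and (3) also hold.*

There is no bound on the degrees or on the number of cycles. In particular, the Rees algebra is normal and Cohen–Macaulay for every forest and every unicyclic graph, and symbolic and ordinary powers agree for every forest. For unicyclic graphs, (2) and (3) are complete classifications. For trees and unicyclic graphs of linear type, the syzygies listed in [JKS, Section 3] therefore give the defining equations of $\mathcal R(J_G)$.

**Theorem B.** *If $G$ is triangle-free and $J_G$ is of linear type, then $G$ is outerplanar. If $G$ is bipartite and satisfies $(*)$, then $J_G$ is of linear type if and only if $G$ is outerplanar and every cycle contains a vertex of degree two.*

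This answers the question of [JKS] for all bipartite graphs without 4-cycles. We do not settle it for outerplanar bipartite graphs that violate $(*)$ and have a branched cycle.

The bound on branched cycles in Theorem A(1) is sharp.

**Proposition C.** *There is a bipartite outerplanar graph on ten vertices, with two chordless branched cycles, whose Rees algebra is neither normal nor Cohen–Macaulay.*

The proof of Theorem A is an induction in the spirit of the principal radical systems of Hochster and Eagon. We find an edge binomial that is regular on the associated graded ring and pass to the components of its zero set. This continues until at most a single cycle remains, which we treat by toric methods.

## 2. The inductive statement

Assertions (1)–(3) descend along field extensions, so in Sections 2–5 we assume that $K$ is algebraically closed. Depth always refers to the homogeneous maximal ideal.

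Let $\Gamma$ be a graph on $V$, and let $\pi$ be a partition of $V$ into *classes*. Write $[u]$ for the class of $u$. A vertex is *special* if it has degree two and is alone in its class. We call $(\Gamma,\pi)$ a *configuration* if the non-isolated vertices are placed on a circle so that:

- the edges are non-crossing chords, and no edge lies within a class;
- the non-isolated vertices of each class are consecutive;
- at most one cycle has no special vertex.

A cycle with no special vertex is called *exceptional*. Put
$$A=K[x_u,y_u:u\in V]/(f_{uv}:[u]=[v]),\qquad J=(f_e:e\in E(\Gamma))A .$$
A graph as in Theorem A, with the partition into singletons, is a configuration with $A=S$.

Let $\widehat S=K[\lambda_u,X_B,Y_B:u\in V,\ B\in\pi]$. Give $X_B,Y_B$ the *weight* $e_B\in\mathbb Z^\pi$, and give $\lambda_u$ the weight $-e_{[u]}$. Setting $x_u=\lambda_uX_{[u]}$ and $y_u=\lambda_uY_{[u]}$ identifies $A$ with the weight zero part $\widehat S_0$. Then
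$$f_{uv}=\lambda_u\lambda_vd_{uv},\qquad d_{uv}=X_{[u]}Y_{[v]}-X_{[v]}Y_{[u]}.$$

The ring $A$ is a normal Cohen–Macaulay domain of dimension $D=|V|+|\pi|$. It is $\mathbb N^V$-graded. The component $A_a$ is $\lambda^a$ times the forms having degree $a(B)=\sum_{u\in B}a_u$ in each pair $X_B,Y_B$. By the Künneth formula for Segre products [GW],

$$\widehat S_j\text{ is a maximal Cohen–Macaulay $A$-module if }-1\le j_B\le |B|-1\text{ for all }B.\tag{1}$$

An *arc* is a $K$-algebra map $\gamma:A\to K[[s]]$. For $N\ge1$ define
$$F_N^k=\{g\in A:\operatorname{ord}\gamma(g)\ge Nk\text{ for every arc with }\operatorname{ord}\gamma(J)\ge N\}.$$
This is an integrally closed, multigraded ideal containing $J^k$. Its image in a quotient ring lies in the corresponding ideal of that quotient.

A degree $a\in\mathbb N^V$ is *admissible* if every class containing two vertices of degree at least two also contains an isolated vertex $u$ with $a_u>0$.

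**Theorem 2.1.** *For every configuration:*

- (i) *$\operatorname{gr}_J(A)$ is Cohen–Macaulay.*
- (ii) *$J^k=F_2^k$ for all $k$. If there is no odd exceptional cycle, then also $J^k=F_1^k$.*
- (iii) *If there is no even exceptional cycle, then $\operatorname{Sym}_{A/J}(J/J^2)\to\operatorname{gr}_J(A)$ is injective in every admissible degree.*

We prove this by induction on the number of edges. The edgeless case is clear. We need three lemmas.

**Lemma 2.2.** *If $\Gamma$ has a leaf or a special vertex, then it has an edge $vw$ such that $w$ is a leaf or special and $v,w$ are consecutive on the circle.*

*Proof.* Consider triples $(w,v,I)$ in which $w$ is a leaf or special, $v$ is a neighbour of $w$, and $I$ is one of the two open intervals of vertices between them. Require that $I$ contain no neighbour of $w$ and no vertex of the exceptional cycle.

Such triples exist. Each leaf or special vertex has two disjoint intervals satisfying the first requirement, and the exceptional cycle cannot meet both.

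Choose a triple with $I$ smallest, and suppose $I\ne\emptyset$. All neighbours of vertices of $I$ lie in $I\cup\{v\}$. So either $I$ contains a leaf, or $I\cup\{v\}$ contains a cycle. Such a cycle is not exceptional and so has a special vertex. That vertex is not $v$, since $v$ would have degree at least three. In both cases $I$ contains a leaf or special vertex, and a nearest neighbour of it gives a smaller triple. ∎

Write $\Gamma/\pi$ for the multigraph on $\pi$ obtained by identifying each class to a point.

**Lemma 2.3.** *Let $vw$ be as in Lemma 2.2, and let $v'\ne w$ be a neighbour of $v$. Every path from $[w]$ to $[v]$ in $(\Gamma-v)/\pi$ passes through $[v']$. Split the path there into $P_1$, starting at $[w]$, and $P_2$. Let $W_i\subseteq V$ be the set of endpoints of the edges of $P_i$. Then $W_1\cap W_2\subseteq\{v'\}$ and $w\notin W_2$.*

*Proof.* The chord $vv'$ determines open intervals $U_1\ni w$ and $U_2$, with no edge between them. The non-isolated vertices of $[v]\setminus\{v\}$ lie in $U_2$. Those of any class other than $[v]$ and $[v']$ lie in a single $U_i$. Following the path from each end, we see that it reaches $[v']$ and that $W_i\subseteq U_i\cup\{v'\}$. ∎

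**Lemma 2.4.** *Let $H$ be a multigraph on $\pi$, and let $q\in K[X_B,Y_B]$ have multidegree $p$. Suppose $q$ vanishes whenever the vectors $(X_B,Y_B)$ are parallel on each component of $H[\operatorname{supp}p]$. Then $q\in(d_e:e\in E(H))$.*

*Proof.* By [HHHKR, Theorem 3.2], this ideal is the intersection of the primes $P_T$ for $T\subseteq\pi$. Here $P_T$ defines the locus where the vectors in $T$ vanish and those in each component of $H-T$ are parallel. If $T$ meets $\operatorname{supp}p$, then $q\in P_T$ because of its degree. Otherwise $q\in P_T$ by hypothesis. ∎

## 3. A regular element

In Sections 3 and 4, fix an edge $vw$ as in Lemma 2.2. Put $d=d_{wv}$ and $f=\lambda_v\lambda_wd$.

**Lemma 3.1.** *$F_N^k:f=F_N^{k-1}$ for all $N,k\ge1$.*

*Proof.* The inclusion $\supseteq$ is clear. Let $fh\in F_N^k$, and let $\gamma$ be an arc on which $J$ has order at least $N$. It suffices to modify $\gamma$ so that $f$ has order exactly $N$, the order of $J$ remains at least $N$, and the order of $h$ does not increase.

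Each modification below depends polynomially on $c\in K$ and is trivial at $c=0$. For general $c$ it therefore does not increase the order of $h$. Write $p_u=(\gamma(x_u),\gamma(y_u))$.

*Step 1.* Choose a vector $q\in K[[s]]^2$ of order zero as follows. If $w$ is a leaf, take $q$ parallel to the vectors of $[w]$. If $w$ is special, take $q$ parallel to the vector of its other neighbour.

Let $r\ge0$ be least with $r+\operatorname{ord}\det(q,p_v)\ge N$, and replace $p_w$ by $p_w+cs^rq$. This is still an arc of $A$, and $f$ is the only edge binomial that changes. If $r>0$, then $f$ has order $N$ and we are done. Otherwise $p_w$ now has order zero.

*Step 2.* In a suitable basis of $K^2$, write $p_u=\ell_u(1,z_u)$, where $\ell_u,z_u\in K[[s]]$ and $z_u$ depends only on $[u]$. Let $r\ge0$ now be least such that
$$r+\operatorname{ord}\bigl(\ell_u(z_u-z_v)\bigr)\ge N\quad\text{for all neighbours $u$ of $v$}.$$
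Replace $\ell_v$ by $\ell_v+cs^r$. Then $\operatorname{ord}\ell_v=r\le N$. If $r>0$, some $f_{vv'}$ has order exactly $N$, and we may assume $v'\neq w$.

*Step 3.* Call an edge $uu'$ *light* if $\operatorname{ord}(\ell_u\ell_{u'})<r$. Light edges avoid $v$ and satisfy $\operatorname{ord}(z_u-z_{u'})>N-r$.

Suppose a path of light edges joined $[w]$ to $[v]$ in $\Gamma/\pi$. Then $r>0$, and Lemma 2.3 would give $\operatorname{ord}(z_v-z_{v'})>N-r$. This contradicts the choice of $v'$.

Hence the set $Z$ of classes joined to $[v]$ by light paths does not contain $[w]$. Add $cs^{N-r}$ to $z_u$ for all $u$ with $[u]\in Z$. Edges leaving $Z$ are not light, so their binomials change by terms of order at least $N$. The change in $f$ has order exactly $N$. ∎

## 4. The inductive step

Let $\bar A$ be the ring obtained by merging $[v]$ and $[w]$, where we delete the edges inside the merged class. For nonempty $U\subseteq\{v,w\}$, let $A^U$ and $\bar A^U$ be the rings obtained from $A$ and $\bar A$ by deleting the vertices in $U$.

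All of these come from configurations with fewer edges. Indeed, a special vertex on a surviving cycle is neither $v$ nor $w$, and it remains special. So no new exceptional cycle appears, and the induction hypothesis applies.

Put $A'=A/(f)$. The kernel of $A\to\bar A$ consists of the elements divisible by $d$ in $\widehat S$. Therefore
$$A'_a=\begin{cases}\bar A_a&\text{if }a_v,a_w>0,\\ A_a&\text{otherwise.}\end{cases}\tag{2}$$

### Proof of (ii)

Let $N=2$, or let $N=1$ if there is no odd exceptional cycle. Take $g\in F_N^k$ of degree $a$.

If $a_v=0$ or $a_w=0$, then $g\in J^k$ by the hypothesis for $A^v$ or $A^w$. Otherwise the hypothesis for $\bar A$ and (2) give $g\equiv fh\pmod{J^k}$ for some $h$. By Lemma 3.1 and induction on $k$, we have $h\in F_N^{k-1}=J^{k-1}$. So $g\in J^k$.

It follows that $J^k:f=J^{k-1}$ for all $k\geq1$. Thus the initial form $f^*$ is regular on $\operatorname{gr}(A)$, and $\operatorname{gr}(A)/(f^*)=\operatorname{gr}(A')$. Here and below, $\operatorname{gr}$ refers to the image of $J$.

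### Proof of (i)

It suffices to show that $\operatorname{depth}\operatorname{gr}(A')\ge D-1$. Put $M=A/(x_v,y_v)(x_w,y_w)$, and define $\bar M$ similarly. By (2), there are exact sequences
$$0\to A'\to\bar A\oplus M\to\bar M\to0,\qquad 0\to M\to A^v\oplus A^w\to A^{v,w}\to0,$$
and the barred version of the second.

In each multidegree, the left term maps identically onto one middle summand, and the other summand maps identically onto the right term, up to sign. These identifications preserve the filtrations, which are all images of the $J$-adic filtration of $A$. So the sequences stay exact after applying $\operatorname{gr}$.

Suppose neither $[v]$ nor $[w]$ is a singleton. Then:

- $\bar A,A^v,A^w$ have dimension $D-1$;
- $A^{v,w},\bar A^v,\bar A^w$ have dimension $D-2$;
- $\bar A^{v,w}$ has dimension $D-3$.

Their associated graded rings are Cohen–Macaulay by induction. The depth lemma gives $\operatorname{depth}\operatorname{gr}(M)\ge D-1$ and $\operatorname{depth}\operatorname{gr}(\bar M)\ge D-2$, and then the claim.

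If only $[w]$ is a singleton, then $A_a=\bar A_a$ whenever $a_w=0$. Apply the same argument to
$$0\to A'\to\bar A\oplus A^v\to\bar A^v\to0.$$
The case where only $[v]$ is a singleton is symmetric. If both are singletons, then $A'=\bar A$.

### Proof of (iii)

Let $\mathcal K(A)$ be the kernel of the map in (iii). Since $f^*$ is regular, $\mathcal K(A)/f^*\mathcal K(A)=\mathcal K(A')$. Admissibility does not depend on $a_v$ or $a_w$. So it suffices to prove $\mathcal K(A')_a=0$ for admissible $a$. If $a_v=0$ or $a_w=0$, this is the hypothesis for $A^v$ or $A^w$.

Assume $a_v,a_w>0$. Then $a$ is admissible for $\bar A$, because a leaf $w$ becomes isolated and a special $w$ gets degree at most one. Hence $\mathcal K(\bar A)_a=0$.

Put $J'=JA'$ and $\mathfrak k=\ker(A'\to\bar A)$. For $g\in J'$, write $\langle g\rangle$ for the corresponding degree one element of $\operatorname{Sym}_{A'}(J')$. Since $\mathcal K(\bar A)_a=0$, every element of $\mathcal K(A')_a$ is the image of a sum of terms
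$$g\prod_e\langle f_e\rangle^{\alpha_e}\quad(g\in\mathfrak k),\qquad\quad \langle g\rangle\prod_e\langle f_e\rangle^{\alpha_e}\quad(g\in\mathfrak k\cap J'),$$
where $e\ne vw$ and $g\ne0$ has some multidegree $b$. We show that these terms vanish.

We have $b_u=a_u$ for every isolated vertex $u$ of $\Gamma$. Also $b_w>0$. For a leaf this holds because $b_w=a_w$, and for a special vertex because $d$ divides $g$.

By (2), $b_v=0$. So $\alpha_{vv'}>0$ for some $v'\ne w$. Put $f'=f_{v'v}$. Then $gf'=0$ in $A'$, which disposes of the terms of the first kind. It remains to prove
$$\langle g\rangle\langle f'\rangle=0 .\tag{3}$$
Write $g=\lambda^bdq$ with $q\in K[X_B,Y_B]$, and let $H=\Gamma[\operatorname{supp}b]/\pi$.

*Case 1: $[v]$ and $[w]$ lie in different components of $H$.* The polynomial $dq$ vanishes on the irreducible variety where the vectors in each component of $H$ are parallel. Since $d$ does not vanish there, $q$ does.

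We claim that a class in which $q$ has degree zero meets at most one edge of $H$. This is clear for classes other than $[v]$ and $[w]$. For $[w]$, degree zero means $[w]\cap\operatorname{supp}b=\{w\}$, and $w$ has at most one edge besides $vw$. For $[v]$, it means $[v]\cap\operatorname{supp}b=\{u\}$ for some $u\neq v$. If $u$ had degree at least two, admissibility would give an isolated vertex in $[v]\cap\operatorname{supp}b$, because $v$ also has degree at least two. This proves the claim.

Deleting these classes therefore does not disconnect any others. Lemma 2.4 gives $q=\sum_{e\in E(H)}q_ed_e$ with multihomogeneous $q_e$. Thus $g=\sum c_ef_e$, where each $c_e\in A$ is divisible by $d$. As above, each nonzero $c_e$ has positive degree at $w$. So $c_ef'=0$ in $A'$, and (3) follows.

*Case 2: $H$ contains a path from $[w]$ to $[v]$.* Use the notation of Lemma 2.3, and let $b_i$ be the indicator vector of $W_i$. We show that $\lambda^bdq$ lies in $J$ and satisfies (3) for every *monomial* $q$ of the given multidegree.

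First suppose $[v']\ne[w]$. Factor $q=q_1q_2q_3L_{[v']}$, where $L$ is $X$ or $Y$. For $i=1,2$, the monomial $q_i$ involves only the inner classes $B$ of $P_i$ and has degree $b_i(B)$ in each. By Lemma 2.4,
$$g_1=\lambda^{b_1}q_1d_{wv'}\in J,\qquad g_2=\lambda^{b_2}q_2d_{v'v}\in J.$$
The identity $L_{[v']}d=L_{[v]}d_{wv'}+L_{[w]}d_{v'v}$ gives $g=c_1g_1+c_2g_2$, where
$$c_1=\lambda^{b-b_1}q_2q_3L_{[v]}\in A,\qquad c_2=\lambda^{b-b_2}q_1q_3L_{[w]}\in A.$$
Since $W_1\cap W_2\subseteq\{v'\}$, we have $c_1f'=c_3g_2$ for some $c_3\in A$.

If $[v']=[w]$, define $g_2$ in the same way. Then $g=c_2g_2$ with $c_2\in A$, and we put $g_1=c_1=c_3=0$.

In both cases
$$\langle g\rangle\langle f'\rangle=\langle g_2\rangle\langle c_3g_1+c_2f'\rangle,\qquad c_3g_1+c_2f'=\frac{gf'}{g_2}=\lambda_v\lambda_{v'}\lambda^{b-b_2}\,d\,\frac q{q_2}.$$
As $w\notin W_2$, the last element is a multiple of $f$. This proves (3).

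## 5. The remaining cycle

Suppose $\Gamma$ has edges but no leaf and no special vertex. Then all its cycles are exceptional, so its edges form a single cycle $1,2,\dots,m$. These vertices lie in distinct classes $B_i$, and each $B_i$ also contains an isolated vertex $i'$.

Any further classes contribute a reduced Cohen–Macaulay tensor factor to $A$, and we may discard them. For (ii), this follows by specializing that factor at its $K$-points.

Let $J_P$ be the ideal of the path $1,\dots,m$. Put
$$\tau=t^{-1},\qquad R=A[J_Pt,\tau],\qquad \xi=f_{1m}t,\qquad x=\textstyle\prod_i x_{i'}.$$
By induction, $R$ is normal and Cohen–Macaulay of dimension $D+1$. Moreover $R[\xi]/(\tau)=\operatorname{gr}_J(A)$.

**Lemma 5.1.** *Let $I$ be $J_P$ or $J$. If $\operatorname{gr}_I(A)$ is Cohen–Macaulay, then $x$ is regular on it.*

*Proof.* An associated prime $\mathfrak p$ is minimal and has dimension $D$. It is stable under $SL_2$ and under adding to $(x_{i'},y_{i'})$ a multiple of another vector of $B_i$, since these connected groups preserve $I$.

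If $x_{i'}\in\mathfrak p$, then $\mathfrak p$ therefore contains all variables of $B_i$. Modulo these variables, $\operatorname{gr}_I(A)$ is generated by at most two elements over the associated graded ring obtained by deleting $B_i$. Its dimension is at most $D-(|B_i|+1)+2<D$, a contradiction. ∎

Put $\mathfrak c=\{g\in R:g\xi\in R\}=\tau R:f_{1m}$. Since $R$ is normal, Gauss's lemma at its height one primes gives the classical presentation
$$R[\xi]=R[T]\big/(T-\xi)\,\mathfrak c[T].\tag{4}$$

### The ideal $\mathfrak c$

For $1\le i<m$, put $d_i=d_{i,i+1}$ and $T_i=\lambda_i\lambda_{i+1}d_it$. The elements $\lambda_1,\dots,\lambda_m,d_1,\dots,d_{m-1}$ form a homogeneous regular sequence in $\widehat S$. Hence $\widehat S$ is flat over the polynomial ring $\Lambda$ that they generate.

Let $\Theta=\Lambda[\tau,T_1,\dots,T_{m-1}]$. Giving $t$ weight zero, we have $R=(\Theta\otimes_\Lambda\widehat S)_0$.

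By the König–Egerváry theorem with capacities, $\Theta$ is spanned by the monomials $\lambda^ad^\beta t^k$ whose exponents lie in the cone $\mathcal C\subset\mathbb R^{2m}$ defined by $a,\beta\ge0$ and
$$\nu_Z:=\sum_{i\in Z}a_i+\sum_{\{i,i+1\}\cap Z=\emptyset}\beta_i-k\ge0\qquad(Z\subseteq\{1,\dots,m\}).$$
Call $Z$ *inner* if it is nonempty and avoids $1$ and $m$. Let $\mathfrak a\subset\Theta$ be the ideal spanned by the monomials with $\nu_Z\ge1$ for all inner $Z$.

**Lemma 5.2.** *We have $\mathfrak c=(\mathfrak a\otimes_\Lambda\widehat S)_0$, and this is a maximal Cohen–Macaulay $R$-module.*

*Proof.* Put $\mathfrak c'=(\mathfrak a\otimes_\Lambda\widehat S)_0$ and
$$\theta=-\tfrac14\Bigl(e_1+e_m;\ \tfrac1{m-1},\dots,\tfrac1{m-1};\ 1\Bigr)\in\mathbb R^{2m}.$$
Then $\nu_Z(\theta)\in(0,1)$ for inner $Z$, and $\nu_Z(\theta)\in(-1,0]$ otherwise. So $\mathfrak a$ is spanned by the lattice points of $\theta+\mathcal C$. Such *conic* ideals of a normal affine semigroup ring are maximal Cohen–Macaulay [BG].

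Present $\Theta$ by the $3m-1$ generators $\lambda_i,d_i,\tau,T_i$, and call their exponent vectors $\sigma_j$. Over this polynomial ring, the minimal free resolution of $\mathfrak a$ has length $m-1$.

We claim that all its shifts lie in $\theta+\sum_j[0,1)\sigma_j$. (Bounds of this kind appear in work of Špenko–Van den Bergh and of Hanlon–Hicks–Lazarev.) For a lattice point $b$, consider the polytopes
$$Q=\Bigl\{r\ge0:\sum r_j\sigma_j=b-\theta\Bigr\},\qquad Q_j=Q\cap\{r_j\ge1\}.$$
If $Q=\emptyset$, the Koszul complex of $\mathfrak a$ vanishes in degree $b$. Otherwise it is, in that degree, the augmented chain complex of the nerve of the $Q_j$. If $b$ lies outside the stated set, the $Q_j$ cover $Q$, so the nerve is contractible. This proves the claim.

The $i$th weight of $\lambda^ad^\beta t^k$ is $\beta_{i-1}+\beta_i-a_i$, with $\beta_0=\beta_m=0$. The $i$th weight of $\theta$ lies in $(-1,0)$ for $1<i<m$, and in $(0,1)$ for $i=1,m$. So all shifts have weights in $\{-1,0,1\}^m$.

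Tensor the resolution with $\widehat S$ over $\Lambda$ and take weight zero. Since $|B_i|\ge2$, (1) shows that the resulting terms have depth $D+m$. Hence $\operatorname{depth}\mathfrak c'\ge D+1$. (For the grading, take $\deg\lambda_u=1$, $\deg X_B=\deg Y_B=0$ and $\deg t=-1$.)

It remains to show $\mathfrak c'=\mathfrak c$. Write $X_i,Y_i$ for $X_{B_i},Y_{B_i}$. Inverting the $X_i$ turns $\Theta\otimes\widehat S$ into $\Theta[X_i^{\pm1},Y_1,\lambda_u:u\text{ isolated}]$, and
$$\xi=\lambda_1\lambda_mX_1X_m\,t\sum_{i<m}\frac{d_i}{X_iX_{i+1}}.$$
Extend $\nu_Z$ to a monomial valuation that vanishes on the new variables. Then $\nu_\emptyset(\xi)=0$, and $\nu_Z(\xi)=|Z\cap\{1,m\}|-1$ for $Z\neq\emptyset$. So $\nu_Z(\xi)$ is $-1$ for inner $Z$ and is nonnegative otherwise. It follows that $\mathfrak c_x=\mathfrak c'_x$.

By Lemma 5.1, $x$ is regular on $R/\tau R$, hence on $R/\mathfrak c$. The ideal $\mathfrak c'$ is maximal Cohen–Macaulay and contains $\tau$, so the associated primes of $R/\mathfrak c'$ are minimal over $\tau$. Thus $x$ is also regular on $R/\mathfrak c'$, and $\mathfrak c=\mathfrak c'$. ∎

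### Proof of (i)

The ideal in (4) is isomorphic to $\mathfrak c[T]$, which has depth $D+2$. So $R[\xi]$ has depth at least $D+1$ and is Cohen–Macaulay. The same follows for $\operatorname{gr}_J(A)$.

### Proof of (ii)

Put $z_i=Y_i/X_i$ and $\delta_i=z_{i+1}-z_i$, with indices modulo $m$. The ring $A_x$ is a localization of the polynomial ring $K[x_u,z_i]$, and $J_x=(x_ix_{i+1}\delta_i:1\le i\le m)$.

Let $\mathfrak q\in\operatorname{Ass}(A/J^k)$. By (i), $\mathfrak q$ is the contraction of a minimal prime of $\operatorname{gr}_J(A)$. Hence $x\notin\mathfrak q$, and a dimension count gives $\operatorname{ht}\mathfrak q\le\mu(J_{\mathfrak q})\le m$, where $\mu$ is the minimal number of generators.

If $\mathfrak q_x$ contained all the $\delta_i$ and some $x_j$ with $1\le j\le m$, it would be generated by them and have height $m$. But then $J_{\mathfrak q}$ would need only $m-1$ generators. So $J$ agrees at $\mathfrak q$ with one of the ideals
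$$I_0=(\delta_1,\dots,\delta_{m-1}),\qquad I_j=(x_jx_{j+1})+(x_ix_{i+1}\delta_i:i\ne j)\quad(1\le j\le m).$$
It therefore suffices to prove $F_N^k\subseteq I_j^k$ for $0\le j\le m$, where $N=2$, or $N=1$ and $m$ is even.

Each $I_j$ contains $J$ and is a monomial ideal in coordinates consisting of the $x_u$, $z_1$, and $m-1$ of the $\delta_i$. Assign to these coordinates values in $\frac1N\mathbb N$ so that each generator of $I_j$ has value at least $1$. Monomial arcs with general coefficients show that every monomial of an element of $F_N^k$ has value at least $k$. This settles $j=0$.

For $j>0$, let $x^a\delta^\beta$ be such a monomial, ignoring the other coordinates. Consider the linear program
$$\max\sum\alpha_i\quad\text{subject to}\quad \alpha\ge0,\quad\alpha_{i-1}+\alpha_i\le a_i,\quad\alpha_i\le\beta_i\ (i\ne j).$$
The minors of its matrix lie in $\{0,\pm1,\pm2\}$, and in $\{0,\pm1\}$ for even $m$. So the dual program has an optimal solution with entries in $\frac1N\mathbb N$, and the maximum is at least $k$.

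Let $\alpha$ be an extreme point of the feasible set with $\sum\alpha_i=k$. We show that it is integral, which gives $x^a\delta^\beta\in I_j^k$. Call a vertex $i$ *tight* if $\alpha_{i-1}+\alpha_i=a_i$.

Suppose first that all $\alpha_i$ are fractional and all vertices are tight. For even $m$, an alternating perturbation contradicts extremality. For odd $m$, all fractional parts equal $\frac12$, so the sum is not an integer.

Otherwise the fractional edges split into paths, possibly closed, with tight inner vertices and non-tight ends. An alternating perturbation on one even path, or on two odd paths, preserves the sum and contradicts extremality. A single odd path makes the sum nonintegral. So there are no fractional edges.

### Proof of (iii)

Let $m$ be odd. We claim that
$$\mathfrak a=(\tau,\ \lambda_2d_1,\ \lambda_{m-1}d_{m-1},\ \lambda_2\cdots\lambda_{m-1}).\tag{5}$$
The inclusion $\supseteq$ is clear. Let $g=\lambda^ad^\beta T^\alpha$ lie outside the right side, and put $\Phi=\{1,m\}\cup\operatorname{supp}a$. We must find an inner $Z$ with $\nu_Z(g)=0$. This means a nonempty $Z$ such that:

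- $Z\cap\Phi=\emptyset$;
- $Z$ meets $\{i,i+1\}$ if $\beta_i>0$;
- $Z$ does not contain $\{i,i+1\}$ if $\alpha_i>0$.

Starting from $\Phi$, propagate the forced memberships and non-memberships along the path. A conflict requires $i<j$ in $\Phi$, with $j-i$ odd, such that $d_i,T_{i+1},d_{i+2},\dots,d_{j-1}$ all occur in $g$.

Since $m$ is odd, $(i,j)\ne(1,m)$. By symmetry assume $i>1$, so that $\lambda_i$ occurs. Repeated use of $\lambda_id_iT_{i+1}=T_id_{i+1}\lambda_{i+2}$ shows that $g$ is divisible by $\lambda_{m-1}d_{m-1}$ if $j=m$. If $j<m$, it shows that $g$ is divisible by $\lambda_{j-1}d_{j-1}\lambda_j=\tau T_{j-1}$. Both are excluded, so there is no conflict.

Now put the unforced vertices of one parity into $Z$. All three conditions then hold. Since $\Phi\ne\{1,\dots,m\}$, either some vertex was forced into $Z$ or some vertex is unforced. So the parity can be chosen to make $Z$ nonempty. This proves (5).

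By Lemma 5.2, $\mathfrak c$ is generated by $\tau$ and elements of $A$. By (4), $\operatorname{gr}_J(A)$ is the quotient of $\operatorname{gr}_{J_P}(A)[T]$ by elements of degree at most one. Every degree is admissible for the path, so $\operatorname{gr}_{J_P}(A)$ is a symmetric algebra by induction. Hence $\operatorname{gr}_J(A)=\operatorname{Sym}_{A/J}(J/J^2)$.

This completes the proof of Theorem 2.1. ∎

## 6. Proofs of the main results

### Theorem A(1)–(3)

Apply Theorem 2.1 to the partition into singletons. The exceptional cycle is then the branched cycle.

By (ii), all powers of $J_G$ are integrally closed, so $\mathcal R(J_G)$ is normal. For a nonzero ideal of a regular domain, a Cohen–Macaulay associated graded ring forces a Cohen–Macaulay Rees algebra [L]. With (i), this proves (1).

An ideal $J\subset S$ is of linear type if and only if $\operatorname{Sym}(J/J^2)\to\operatorname{gr}_J(S)$ is an isomorphism [V]. All degrees are admissible, so (iii) gives (2).

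By the Zariski–Nagata theorem, elements of $J_G^{(k)}$ vanish to order at least $k$ at every point of $V(J_G)$. Hence $J_G^{(k)}\subseteq F_1^k$, and (ii) gives (3). ∎

### Obstructions

From now on $K$ is arbitrary. Linear type passes to induced subgraphs, by the multigrading. So does the equality of symbolic and ordinary powers [NS, Lemma 2.5]. We use a localization to monomial ideals; this idea and case (a) below appear in [NS].

**Lemma 6.1.** *In each of the following cases, a localization of $J_H$ is generated by some coordinates together with the monomial edge ideal of a cycle in other coordinates.*

- (a) *$H$ is an $m$-cycle with a pendant edge at each vertex. The resulting cycle has length $m$.*
- (b) *For some $k\ge2$, the graph $H-\{v_1,\dots,v_k\}$ has components $C_0,\dots,C_k$. Here $C_0$ is adjacent to every $v_i$, and for $i\geq1$, $C_i$ is adjacent exactly to $v_i$ and $v_{i+1}$, with indices modulo $k$. The resulting cycle has length $2k$.*

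*Proof.* (a) Invert $x_{i'}$ for each pendant vertex $i'$, and put $z_i=y_{i'}/x_{i'}$. Modulo the coordinates $y_i-x_iz_i\in J_H$, the remaining generators are $x_ix_{i+1}(z_{i+1}-z_i)$. Invert these differences.

(b) Invert $x_u$ for all $u\in\bigcup C_i$. Modulo coordinates lying in $J_H$, the ratios $y_u/x_u$ have a common value $z_i$ on $C_i$, and $y_{v_i}=x_{v_i}z_0$. Binomials of edges among the $v_i$ then vanish. The remaining generators are $x_{v_i}(z_i-z_0)$ and $x_{v_{i+1}}(z_i-z_0)$. ∎

Localize further at the prime generated by the coordinates involved. If the resulting cycle is even, the two alternating products of its edges are equal. This is a relation with unit coefficients among minimal generators, so $J_H$ is not of linear type. If it has length $2k-1$, the product of its variables lies in the $k$th symbolic power but not in the $k$th power.

### The converses in Theorem A

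Let $G$ be any outerplanar graph satisfying $(*)$, and let $C$ be a chordless branched cycle. Choose a neighbour outside $C$ for each vertex of $C$.

A path joining two vertices of $C$ through vertices outside $C$ must have consecutive ends, since $G$ contains no subdivision of $K_{2,3}$. By $(*)$, it cannot have length two or three. Hence $C$ and the chosen neighbours induce the graph of Lemma 6.1(a).

So linear type fails if $C$ is even, and the equality of powers fails if $C$ is odd. A unique branched cycle is chordless, so the converses follow. ∎

### Theorem B

Let $G$ be triangle-free and not outerplanar, and let $H$ be a minimal non-outerplanar induced subgraph. Then $H$ is 2-connected and is neither a clique nor a cycle.

By [CCKV], a connected graph with no induced theta, pyramid, prism or wheel is a clique or a chordless cycle, or has a clique cutset. Pyramids and prisms contain triangles. So one of the following occurs.

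- *$H$ has an induced theta*, that is, two nonadjacent vertices joined by three paths with no other edges. This is Lemma 6.1(b) with $k=2$.
- *$H$ has an induced wheel*, that is, a chordless cycle and a vertex with $k\ge3$ neighbours on it. These neighbours are pairwise nonadjacent, so Lemma 6.1(b) applies with the centre as $C_0$.
- *$H$ has a cutset consisting of an edge $v_1v_2$.* Every component of $H-\{v_1,v_2\}$ is adjacent to both vertices. Suppose there were only two components. By minimality, each together with $v_1,v_2$ has a non-crossing circular drawing, and the component lies on one side of the chord $v_1v_2$. Gluing these drawings would make $H$ outerplanar. So there are at least three components, and Lemma 6.1(b) applies to three of them.

In every case $J_G$ is not of linear type. This proves the first assertion.

Now let $G$ be bipartite and outerplanar, and assume $(*)$. If $G$ has a branched cycle, it has a chordless one, which is even. The preceding subsection shows that $J_G$ is then not of linear type. If $G$ has no branched cycle, Theorem A(2) applies. ∎

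### Proposition C

Take the graph with edges $12,\ 34,\ uv,\ 1u,\ 3u,\ 2v,\ 4v$, and attach a pendant vertex $i'$ to each $i\in\{1,2,3,4\}$. Invert all nonzero polynomials in the pendant variables, and let $\mathbb L$ be the resulting coefficient field.

Write $(x_i,y_i)=\lambda_i(x_{i'},y_{i'})+(0,\eta_i)$. Put $u_i=f_{i'u}$ for $i=1,3$, and $v_j=f_{j'v}$ for $j=2,4$. In these twelve coordinates over $\mathbb L$,
$$J=(\eta_1,\dots,\eta_4,\ \lambda_1\lambda_2,\ \lambda_3\lambda_4,\ \lambda_1u_1,\ \lambda_3u_3,\ \lambda_2v_2,\ \lambda_4v_4,\ f_{uv}),$$
where $f_{uv}=\sum c_{ij}u_iv_j$ and all four $c_{ij}\in\mathbb L$ are nonzero.

Put $\lambda=\lambda_1\lambda_2\lambda_3\lambda_4$. Modulo the $\eta_i$, the part of $J^3$ having degree one at each of the six non-pendant vertices is spanned by
$$\lambda u_1v_2,\qquad \lambda u_3v_4,\qquad \lambda f_{uv}.$$
So $g=\lambda u_1v_4$ is not in $J^3$. Modulo $J^3$, it is a nonzero scalar multiple of $g'=\lambda u_3v_2$.

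Each of $\eta_i,\lambda_1,\lambda_4,u_3,v_2$ multiplies $g$ into $J^3$. Each of $\lambda_2,\lambda_3,u_1,v_4$ multiplies $g'$ into $J^3$. Thus $\mathfrak m g\subseteq J^3$, where $\mathfrak m$ is generated by the twelve coordinates.

The domain $\mathcal R(J)$ has dimension 13, and $\mathcal R(J)/\mathfrak m\mathcal R(J)$ is generated by 11 elements over $\mathbb L$. So $gt^3\notin\mathcal R(J)$ is multiplied into $\mathcal R(J)$ by an ideal of height at least two. Hence $\mathcal R(J)$, a localization of $\mathcal R(J_G)$, fails Serre's condition $(S_2)$. Therefore $\mathcal R(J_G)$ is neither normal nor Cohen–Macaulay. ∎

## References

- [BG] W. Bruns, J. Gubeladze, *Divisorial linear algebra of normal semigroup rings*, Algebr. Represent. Theory 6 (2003).
- [CCKV] M. Conforti, G. Cornuéjols, A. Kapoor, K. Vušković, *Universally signable graphs*, Combinatorica 17 (1997), 67–77.
- [ERT] V. Ene, G. Rinaldo, N. Terai, *Powers of binomial edge ideals with quadratic Gröbner bases*, arXiv:2009.08341.
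- [GW] S. Goto, K. Watanabe, *On graded rings, I*, J. Math. Soc. Japan 30 (1978).
- [HHHKR] J. Herzog, T. Hibi, F. Hreinsdóttir, T. Kahle, J. Rauh, *Binomial edge ideals and conditional independence statements*, Adv. in Appl. Math. 45 (2010).
- [JKS] A. V. Jayanthan, A. Kumar, R. Sarkar, *Almost complete intersection binomial edge ideals and their Rees algebras*, arXiv:1904.04499.
- [Ku] A. Kumar, *Rees algebra and special fiber ring of binomial edge ideals of closed graphs*, arXiv:2102.03348.
- [L] J. Lipman, *Cohen–Macaulayness in graded algebras*, Math. Res. Lett. 1 (1994).
- [NK] M. Amalore Nambi, N. Kumar, *On conjecture of binomial edge ideals of linear type*, arXiv:2406.05960.
- [NS] M. Amalore Nambi, S. Selvaraja, *Symbolic powers of binomial edge ideals via $d$-sequences*, arXiv:2612.04627.
- [V] G. Valla, *On the symmetric and Rees algebras of an ideal*, Manuscripta Math. 30 (1980).
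- [WLW] Z. Wang, D. Lu, H. Wang, *Stabilization at minimum depth for Noetherian graded families of ideals*, arXiv:2612.03473.
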